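\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Mth}{Theorem}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Regularization thresholds for the disk limit\\ in Hastings--Levitov growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how small the regularization parameter $\sigma$ of the model $\mathrm{HL}(\alpha,\sigma)$ can be if the clusters are to follow the deterministic disk solution as the particle capacity $c$ tends to $0$. For $\alpha\le1$, including the critical value $\alpha=1$, we show that $\sigma\ge c^{1/2}(\log c^{-1})^{19}$ is enough, and that the conclusion is false when $\sigma=O(c^{1/2})$. For $\alpha>1$ we show that it is enough for $\sigma\log c^{-1}$ to stay above an explicit constant, and that this constant is sharp for the convergence of the particle capacities. In particular, if $\sigma=c^p$ with $0<p<1/2$, then the capacities converge if and only if $\alpha\le1$.
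\end{abstract}
\tableofcontents

\section{Introduction}

In a Hastings--Levitov process \cite{HL98}, a planar cluster is built by composing conformal maps, one for each particle. Let $\Delta=\{|z|>1\}$. For $t>0$, let $f_t(z)=e^tz+O(1)$ map $\Delta$ conformally onto $\Delta$ minus a radial slit at $1$. For small $t$ the slit has length of order $t^{1/2}$. Given independent uniform angles $\theta_1,\theta_2,\dots$, put $\Phi_0(z)=z$ and
\[
\Phi_{n+1}(z)=\Phi_n\big(e^{i\theta_{n+1}}f_{c_{n+1}}(e^{-i\theta_{n+1}}z)\big),\qquad
c_{n+1}=c\,|\Phi_n'(e^{\sigma+i\theta_{n+1}})|^{-\alpha}.
\]
The $n$th cluster is the complement of $\Phi_n(\Delta)$. Its logarithmic capacity is $e^{C_n}$, where $C_n=c_1+\dots+c_n$. This is the model $\mathrm{HL}(\alpha,\sigma)$ of Johansson Viklund, Sola and Turner \cite{JST15}, who adapted a regularization of Carleson and Makarov \cite{CM01}. The original model is the case $\sigma=0$. For it, Hastings and Levitov predicted a transition from round to irregular growth at $\alpha=1$.

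Norris and Turner \cite{NT12} proved that the small-particle limit is a disk when $\alpha=0$. The main theorem of \cite{JST15} says that, for every $\alpha>0$,
\[
\Phi_{\lfloor T/c\rfloor}(z)\longrightarrow\Psi_T(z)=(1+\alpha T)^{1/\alpha}z\qquad(c\to0),
\]
provided $\sigma\gg(\log c^{-1})^{-1/2}$. It is deduced from the fact that the $c_n$ are then uniformly close to $c_n^*=c/(1+\alpha c(n-1))$.

Norris, Silvestri and Turner \cite{NST23,NST24} later reached polynomially small $\sigma$ for $\alpha\le1$. They also allow more general particles and attachment rules, and they identify the fluctuations. For $\alpha<1$ they require $\sigma\ge c^{1/2-\eps}$. At $\alpha=1$ their condition is much stronger: it is $\sigma\ge c^{1/5-\eps}$ in the preprint of \cite{NST24}, relaxed, as we recall, to $\sigma\ge c^{1/3-\eps}$ in the journal version. For $\alpha>1$ they observe that the linearized equation is unstable. We know of no improvement on \cite{JST15} in that range, and of no earlier proof that any condition on $\sigma$ is necessary.

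This paper gives sufficient and necessary conditions for all $\alpha>0$. For $\alpha\le1$ they match up to a power of $\log c^{-1}$. For $\alpha>1$ they match, for the capacities, including the constant.

Section \ref{overview} states the results and describes the method, and Section \ref{prelim} collects notation and estimates. In Section \ref{noise} we reduce the convergence problem to a deterministic one, which is solved in Section \ref{caps}. Section \ref{maps} treats the conformal maps, and Section \ref{instab} the instability for $\alpha>1$.

\section{Overview of results}\label{overview}

Fix $\alpha,T>0$, and let $\sigma=\sigma(c)\le1$; larger $\sigma$ is covered by \cite{JST15}. Put
\[
N=\lfloor T/c\rfloor,\quad L=\log c^{-1},\quad \tau=\frac{\log(1+\alpha T)}{\alpha},\quad
\Lambda(x)=x(\alpha e^{-x}-1),\quad \kappa=\max_{x\ge0}\Lambda(x).
\]
Thus $\kappa>0$ exactly when $\alpha>1$. We consider two statements about the limit $c\to0$:
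\begin{itemize}
\item[(C)] $\max_{n\le N}|\log(c_n/c_n^*)|\to0$ in probability;
\item[(D)] $\Phi_N\to\Psi_T$ in probability, uniformly on compact subsets of $\Delta$.
\end{itemize}
Each of them implies that $C_N\to\tau$ in probability. The following is proved in Theorems \ref{capthm} and \ref{mapthm}.

\begin{Mth}[Convergence of capacities and clusters]
Both \textup{(C)} and \textup{(D)} hold if
\begin{equation}\label{H}
\begin{cases}
\sigma\ge c^{1/2}L^{4},&\text{when }\alpha<1,\\
\sigma\ge c^{1/2}L^{19},&\text{when }\alpha=1,\\
\liminf\sigma L>2\kappa\tau,&\text{when }\alpha>1.
\end{cases}
\end{equation}
\end{Mth}

The converse statements are proved in Theorems \ref{small} and \ref{unstable}.

\begin{Mth}[Failure below the thresholds]
If $0\le\sigma=O(c^{1/2})$, then there is $\eta>0$ with $\PP(C_N\ge\tau+\eta)\to1$, so both \textup{(C)} and \textup{(D)} fail. If $\alpha>1$ and $\liminf\sigma L<2\kappa\tau$, then \textup{(C)} fails.
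\end{Mth}

Taking $\sigma$ to be a power of $c$, we obtain a transition at the predicted value of $\alpha$.

\begin{Mth}[Phase transition]
Let $\sigma=c^p$ with $p>0$. Then \textup{(C)} holds if and only if $p<1/2$ and $\alpha\le1$. For $\alpha\le1$, \textup{(D)} holds if and only if $p<1/2$.
\end{Mth}

For $\alpha=2$ one finds $\kappa\approx0.145$. With the parameters simulated in \cite{JST15}, namely $c=10^{-4}$ and $N=25{,}000$, this gives $2\kappa\tau/L\approx0.028$. Those simulations show regular growth at $\sigma=0.2$ and fingers at $\sigma=0.02$.

As in \cite{NST24}, we compare the process with its linearization around the disk. Our operator $A$ below is theirs in different coordinates. At $\alpha=1$ the linear damping nearly vanishes, and instead of treating the quadratic term as an error we use its sign. To second order, the height of the cluster solves a viscous Hamilton--Jacobi equation with a small bounded forcing. A three-point maximum principle then bounds its slope, whatever the size of the viscosity. This is a variant of the classical proof of semiconcavity (see \cite{IL90}); a similar logarithmic loss under bounded forcing appears in \cite{KKS05}.

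For $\alpha>1$, the threshold is the value of $\sigma$ at which fluctuations of size $c^{1/2}$, growing at rate $\kappa/\sigma$, reach order one by time $\tau$. The passage from linear to nonlinear instability follows the scheme of Guo and Strauss \cite{GS95}. The failure at $\sigma=O(c^{1/2})$ comes from a strict gap in Jensen's inequality.

Three questions are not settled here. For $\alpha\le1$ a logarithmic window remains between the two theorems, and we have not optimized the powers of $L$. For $\alpha>1$ and $c^{1/2}\ll\sigma<2\kappa\tau/L$ we disprove (C) but not (D). For $\sigma=O(c^{1/2})$ we do not exclude convergence to a larger disk, so the prediction of \cite{HL98} on the shape of unregularized clusters remains open.

\section{Preliminaries}\label{prelim}

\subsection*{Notation}

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\alpha$ and $T$ unless we say otherwise, and $c$ is always sufficiently small. We write $\EE_n$ for conditional expectation given $\theta_1,\dots,\theta_n$, and $\fint$ for the mean over $\theta\in[0,2\pi)$.

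Define $\tau_0=0$, $\gamma_n=ce^{-\alpha\tau_n}$ and $\tau_{n+1}=\tau_n+\gamma_n$. Since $e^{\alpha\tau_{n+1}}=e^{\alpha\tau_n}+\alpha c+O(c^2)$, we have $\gamma_n=c^*_{n+1}(1+O(c))\asymp c$ for $n\le N$, and $\tau_N=\tau+O(c)$.

We work in the half-plane $\Re w>0$, where \emph{periodic} means $2\pi i$-periodic. The map $G_n(w)=\log\Phi_n(e^w)$ is univalent there. Put
\[
\phi_n(w)=G_n(w)-w-\tau_n,\qquad h_n(w)=\log\Phi_n'(e^w)-\tau_n=\phi_n(w)+\log(1+\phi_n'(w)).
\]
Both functions are periodic and tend to the real number $C_n-\tau_n$ as $\Re w\to\infty$. With $U_n(\theta)=\Re h_n(\sigma+i\theta)$ and $\rho_n=e^{-\alpha U_n}$,
\begin{equation}\label{cn}
c_{n+1}=\gamma_n\rho_n(\theta_{n+1}).
\end{equation}

Let $k(w)=\coth(w/2)=1+2\sum_{j\ge1}e^{-jw}$ and $d(w)=\min\{1,\operatorname{dist}(w,2\pi i\mathbb Z)\}$. Define
\[
Hu(w)=\fint k(w-i\theta)u(\theta)\,d\theta,\qquad Sf(w)=f(w+\sigma),\qquad \|f\|=\sup_{\Re w\ge\sigma}|f(w)|.
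\]
For real $u$, $\Re Hu(y+i\,\cdot)$ is the Poisson integral $P_yu$. If $f$ is periodic and holomorphic with a real limit at infinity, then $H[\Re f(\sigma+i\,\cdot)]=Sf$.

\subsection*{Estimates}

The classical distortion theorems \cite{P75} give
\begin{equation}\label{koebe}
|G_n''(w)|\le\frac{3|G_n'(w)|}{\Re w},\qquad |h_n'(w)|\lesssim\frac{e^{-\Re w}}{\Re w\wedge1},\qquad |\Phi_n'(z)|\ge e^{C_n}(1-|z|^{-2}).
\end{equation}

The slit map satisfies
\begin{equation}\label{slit}
f_t(z)+f_t(z)^{-1}+2=e^t(z+z^{-1}+2).
\end{equation}
Hence $F_t(w)=\log f_t(e^w)$ is the flow of the vector field $k$, and $\Re F_t(w)\ge\Re w$. Also $\ell_t(w):=\log f_t'(e^w)=\int_0^t(k+k')(F_s(w))\,ds$. Writing $F(w)=i\theta_{n+1}+F_{c_{n+1}}(w-i\theta_{n+1})$, we have
\begin{equation}\label{step}
G_{n+1}=G_n\circ F,\qquad h_{n+1}=h_n\circ F+\ell_{c_{n+1}}(\,\cdot-i\theta_{n+1})-\gamma_n.
\end{equation}
Note that $|k^{(m)}|\lesssim d^{-m-1}$ for each fixed $m$, and that $\Re k\lesssim\Re w/d^2$ for $\Re w\le1$. So if $t/(\Re w\wedge1)^2$ is smaller than an absolute constant, then
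\begin{equation}\label{taylor}
\begin{gathered}
F_t=w+tk+O(t^2d^{-3}),\qquad \ell_t=t(k+k')+O(t^2d^{-4}),\\
\ell_t'=t(k'+k'')+O(t^2d^{-5}),\qquad |\ell_t'|\lesssim te^{-\Re w}d^{-3}.
\end{gathered}
\end{equation}
For $y\le1$ we have $\fint d(y+i\theta)^{-m}d\theta\lesssim y^{1-m}$ if $m\ge2$, and the bound is $\log(2/y)$ if $m=1$. In particular,
\begin{equation}\label{Hbound}
|Hu(w)|\lesssim L\sup|u|\qquad(\Re w\ge c).
\end{equation}

We expand bounded periodic holomorphic functions as $f=\sum_{j\ge0}f_je^{-j(w-\sigma)}$. With $\partial=d/dw$, set
\[
B=(1-\alpha S)\partial,\qquad A=B-\alpha S.
\]
Then $A$ multiplies $f_j$ by $\lambda_j=\Lambda(\sigma j)/\sigma-\alpha e^{-\sigma j}\le\kappa/\sigma$.

\begin{lemma}\label{semigroup}
Let $0<t\le\tau+1$.
\begin{itemize}
\item[(a)] $\|e^{tA}f\|+\|\partial e^{tA}f\|\lesssim(t^{-1}+\sigma^{-3}e^{\kappa t/\sigma})\|f\|$. If $t\le\sigma$, then $\|e^{tA}f\|\lesssim\|f\|$.
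\item[(b)] If $\alpha\le1$, then $\|e^{tA}f\|+t\|Be^{tA}f\|\lesssim\|f\|$.
\item[(c)] If $\alpha=1$, then $\sigma\|Sf''\|\lesssim\|Bf\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The operator $e^{t\partial}$ is the shift by $t$, so $\|\partial e^{t\partial}f\|\le\|f\|/t$. The multiplier of $e^{tA}-e^{t\partial}$ is at most $t\alpha(j+1)e^{-\sigma j}e^{\kappa t/\sigma}$ in modulus. Summing over $j$ and using $|f_j|\le\|f\|$ gives the first claim. The second holds because $A-\partial$ commutes with $\partial$ and has norm $O(1/\sigma)$.

For (b) and (c) we use a classical criterion. If $m$ and $m'$ decay exponentially, then $m(x)=\int_0^\infty(1-x/s)_+\,sm''(s)\,ds$. The multiplier $(1-|j|/s)_+$ is convolution with a Fej\'er kernel. So the multiplier $m(j)$ has norm at most $\int_0^\infty x|m''(x)|\,dx$.

The multiplier of $B$ is $-a(j)$, where $a(x)=x(1-\alpha e^{-\sigma x})$. For $\alpha\le1$ one checks that $a\le xa'\le2a$ and $x|a''|\le2a'$. Let $m(x)=\chi(ta(x))$, where $\chi(u)$ is $e^{-u}$ or $ue^{-u}$. Then $x|m''|\le2\big(ta|\chi''(ta)|+|\chi'(ta)|\big)ta'$, whose integral is an absolute constant. Since $e^{tA}=e^{-\alpha tS}e^{tB}$ and $\|Sf\|\le\|f\|$, this proves (b). For (c), take $m(x)=\sigma x/(e^{\sigma x}-1)$.
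\end{proof}

\section{Removing the noise}\label{noise}

In this section $\sigma\ge c^{1/2}L$. Put
\[
\eps=\frac{(cL)^{1/2}}{\sigma},\qquad X_n=\|\phi_n\|+\|\phi_n'\|,\qquad \nu=\min\{n:X_n>1/2\}\wedge N,
\]
and let $D_n=(1+\phi_n')H\rho_n-1$. We show that $\phi_n$ is close to a sequence whose increments are $\gamma_nD_n$, up to a small bounded forcing.

\begin{proposition}\label{approx}
On an event $\Omega$ of probability at least $1-c$, there are periodic holomorphic functions $\psi_n$, with $\psi_0=0$, such that
\begin{align}
\|\psi_n-\phi_n\|+\|\psi_n'-\phi_n'\|&\lesssim\eps,&\|\psi_n''\|&\lesssim1/\sigma&&(n\le\nu),\label{close}\\
\|\phi_{n+1}-\phi_n\|+\|\phi_{n+1}'-\phi_n'\|&\lesssim\eps,&\|\psi_{n+1}-\psi_n-\gamma_nD_n\|&\lesssim c\eps&&(n<\nu).\label{drift}
\end{align}
\end{proposition}

\begin{proof}
Let $n<\nu$. Then $c_{n+1}\lesssim c$. By \eqref{koebe}, $|G_n'|\lesssim1$ and $|G_n''|\lesssim1/\sigma$ on $\Re w\ge\sigma/4$. In this region, with $\theta=\theta_{n+1}$ and $d=d(w-i\theta)$, \eqref{step} and \eqref{taylor} give
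\[
\phi_{n+1}(w)-\phi_n(w)=\gamma_n\big[(1+\phi_n'(w))k(w-i\theta)\rho_n(\theta)-1\big]+O(c^2\sigma^{-1}d^{-2}).
\]
This is $O(c/d)$. As $c/\sigma^2\le\eps$, Cauchy's estimate yields the first bound in \eqref{drift}. In particular $X_\nu\le1$, so $\|\phi_\nu''\|\lesssim1/\sigma$ as well. The conditional mean of the increment is $\gamma_nD_n+O(c^2/\sigma^2)$.

Let $\xi_{n+1}$ be the increment minus its conditional mean if $n<\nu$, and $0$ otherwise. Then $|\xi_{n+1}|\lesssim c/\sigma$ and $\EE_n|\xi_{n+1}(w)|^2\lesssim c^2/\sigma$. Define
\[
z_0=0,\qquad z_{n+1}=(1-c/\sigma)z_n+\xi_{n+1}.
\]
For fixed $n$ and $w$, $z_n(w)$ is the final value of a martingale with increments $O(c/\sigma)$ and total conditional variance $O(c)$. Freedman's inequality \cite{F75} states that a real martingale with increments at most $a$ and total conditional variance at most $v$ moves by more than $x$ with probability at most $2\exp(-x^2/(2v+2ax))$. Hence $|z_n(w)|\lesssim(cL)^{1/2}$ outside an event of probability $c^4$.

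We always have $|z_n|\lesssim1$ on $\Re w\ge\sigma/4$, so $|z_n'|\lesssim1/\sigma$ on $\Re w=\sigma/2$. Take a union bound over $n\le N$ and over a $c$-net of one period of this line, and apply the maximum principle. With probability at least $1-c$ we obtain $|z_n|\lesssim\sigma\eps$ on $\Re w\ge\sigma/2$ for all $n\le N$.

Put $\psi_n=\phi_n-z_n$. Cauchy's estimate gives \eqref{close}. Finally, $\psi_{n+1}-\psi_n=\EE_n(\phi_{n+1}-\phi_n)+(c/\sigma)z_n$, which gives the second bound in \eqref{drift}.
\end{proof}

\begin{lemma}\label{duhamel}
On $\Omega$, for $1\le n\le\nu$,
\begin{equation}\label{I}
X_n\lesssim\eps+\sum_{m<n}\Big(\frac1{n-m}+c\sigma^{-3}e^{\kappa(\tau_n-\tau_m)/\sigma}\Big)(\eps+LX_m^2).
\end{equation}
If $\alpha\le1$, then also
\begin{equation}\label{II}
\|\phi_n\|+L^{-1}\|B\phi_n\|\lesssim\eps+L\max_{m<n}X_m^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $m<\nu$. Then $\rho_m=1-\alpha U_m+O(X_m^2)$ and $h_m=\phi_m+\phi_m'+O(X_m^2)$. So \eqref{Hbound} gives $\|D_m-A\phi_m\|\lesssim LX_m^2$. By \eqref{close}, $\|A\phi_m-A\psi_m\|\lesssim\eps$ and $\|A^2\psi_m\|\lesssim1/\sigma$. Taylor's formula for $e^{tA}$ and \eqref{drift} therefore give
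\[
\psi_{m+1}=e^{\gamma_mA}\psi_m+\gamma_me_m,\qquad\|e_m\|\lesssim\eps+LX_m^2.
\]
It follows that
\[
e^{cA}\psi_n=\sum_{m<n}\gamma_me^{t_mA}e_m,\qquad t_m=\tau_n-\tau_{m+1}+c\asymp c(n-m).
\]
By \eqref{close}, the function $e^{cA}\psi_n-\psi_n$ and its derivative have norm $O(c/\sigma)$, which is $O(\eps)$. Now apply Lemma \ref{semigroup}(a) and (b), together with \eqref{close}.
\end{proof}

\section{Convergence of capacities}\label{caps}

Everything in this section is deterministic and takes place on $\Omega$. We begin with the second-order expansion of the drift at the critical parameter.

\begin{lemma}\label{quadratic}
Let $\alpha=1$ and $\delta\le L^{-2}$. Suppose that $X_n\le\delta$ and $\|\phi_n\|+\|B\phi_n\|\lesssim L^2\delta^2$. Then, on the line $\Re w=\sigma$,
\[
\Re D_n=\Re(B\phi_n-\phi_n)+\tfrac12(\Im\phi_n')^2+O(L^2\delta^3+\sigma).
\]
\end{lemma}

\begin{proof}
Drop the index $n$, and write $g=\phi'$ and $\eta=L^2\delta^2\le\delta$. We have $g-Sg=B\phi=O(\eta)$, and $\sigma\|Sg'\|\lesssim\eta$ by Lemma \ref{semigroup}(c). Also
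\[
h=\phi+g-\tfrac12g^2+O(\delta^3),\qquad H\rho=1-Sh+\tfrac12H[U^2]+O(L\delta^3).
\]
Using $gSh=g^2+O(\delta\eta)$, $(Sg)^2=g^2+O(\delta\eta)$ and $S\phi=\phi+O(\sigma)$, we find
\begin{align*}
D&=g-Sh-gSh+\tfrac12H[U^2]+O(L\delta^3)\\
&=B\phi-\phi-\tfrac12g^2+\tfrac12H[U^2]+O(\delta\eta+\sigma).
\end{align*}
On the line, $\Re H[U^2]=P_\sigma[U^2]$. Since $(\Re g)^2-\Re(g^2)=(\Im g)^2$ and $U=\Re g+O(\eta)$, it remains to show that $P_\sigma[U^2]=U^2+O(\delta\eta)$.

We have $P_\sigma U-U=\Re(Sh-h)=O(\eta)$. Moreover $U=\Re Sg+O(\eta)$, so $|U(\theta+\sigma u)-U(\theta)|\lesssim\min\{\delta,\eta(1+|u|)\}$. Therefore
\[
P_\sigma[U^2](\theta)-U(\theta)^2=2U(\theta)(P_\sigma U-U)(\theta)+\frac1\pi\int_{\mathbb R}\frac{(U(\theta+\sigma u)-U(\theta))^2}{1+u^2}\,du=O(\delta\eta).\qedhere
\]
\end{proof}

For smooth periodic real functions $v$, define
\[
\mathcal Bv=\partial_yP_yv|_{y=0}-\partial_yP_yv|_{y=\sigma}.
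\]
If $v=\Re f(\sigma+i\,\cdot)$ and $\alpha=1$, then $\mathcal Bv=\Re Bf(\sigma+i\,\cdot)$. At a global minimum $\theta$ of $v$,
\begin{equation}\label{minprinc}
\mathcal Bv(\theta)=\frac1\pi\int_{\mathbb R}(v(\theta+t)-v(\theta))\Big[\frac1{t^2}-\frac{t^2-\sigma^2}{(t^2+\sigma^2)^2}\Big]dt\ge0.
\end{equation}

\begin{lemma}\label{HJ}
Let $v_0=0,v_1,\dots,v_{n_0}$ be smooth $2\pi$-periodic functions with $|v_n''|\lesssim1/\sigma$. Suppose that, for some $\omega>0$,
\[
\Big|\frac{v_n-v_{n-1}}{\gamma_{n-1}}-\mathcal Bv_n+v_n-\tfrac12(v_n')^2\Big|\le\omega\qquad(1\le n\le n_0).
\]
Then $|v_n'|\lesssim L\omega^{1/2}+c/\sigma$.
\end{lemma}

\begin{proof}
Let $b=5\omega^{1/2}$. We claim that
\[
W_n(\theta,s):=v_n(\theta+s)+v_n(\theta-s)-2v_n(\theta)+bs\ge0\qquad(s\ge0).
\]
Suppose that this first fails at time $n$. Then $W_n$ has a negative global minimum at some $(\theta,s)$ with $s>0$. Put $p_\pm=v_n'(\theta\pm s)$ and $p_0=v_n'(\theta)$. The first-order conditions are $p_++p_-=2p_0$ and $p_+-p_-=-b$, so
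\[
\tfrac12(p_+^2+p_-^2)-p_0^2=b^2/4.
\]
Take the second difference of the equation at $(\theta,s)$. The term $\mathcal Bv_n$ contributes a nonnegative amount, by \eqref{minprinc} applied to $W_n(\cdot,s)$. The term $-v_n$ contributes $bs-W_n>0$. Hence $W_n-W_{n-1}\ge\gamma_{n-1}(b^2/4-4\omega)>0$ at this point. So $W_{n-1}(\theta,s)<0$, a contradiction.

Now fix $\theta$ and let $q(s)=(v_n(\theta+s)-v_n(\theta))/s$. The inequality $W_n(\theta+s,s)\ge0$ says that $q(s)\le q(2s)+b/2$. Since $q(2\pi)=0$, we get $q(2\pi2^{-m})\le mb/2$. Choosing $2^{-m}\asymp c$ and using the bound on $v_n''$ gives the upper bound on $v_n'(\theta)$. The lower bound follows by reflection.
\end{proof}

\begin{theorem}\label{capthm}
Assume \eqref{H}. There is a deterministic $\delta=\delta(c)\to0$ such that, with probability at least $1-c$, $X_n\le\delta$ for all $n\le N$. In particular, \textup{(C)} holds.
\end{theorem}

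\begin{proof}
The last assertion follows from the first by \eqref{cn}. We prove the first by induction on $n$, on the event $\Omega$. We have $X_0=0$, and in each case the inductive hypothesis for all $m<n$ implies $n\le\nu$.

\emph{Case 1: either $\alpha>1$, or $\alpha\le1$ and $\sigma\ge c^{1/15}$.} Put $\delta_n=\eps L^2\sigma^{-3}e^{\kappa\tau_n/\sigma}$ and $\delta=\delta_N$. Then
\[
L^2\sigma^{-3}\delta=c^{1/2}L^{9/2}\sigma^{-7}e^{\kappa\tau_N/\sigma}\to0.
\]
For $\alpha\le1$ this holds because $\kappa=0$. For $\alpha>1$ it holds because $\sigma\gtrsim1/L$ and $e^{\kappa\tau_N/\sigma}\le c^{-1/2+\beta}$ for some $\beta>0$. If $X_m\le\delta_m$ for $m<n$, then \eqref{I} gives
\[
X_n\lesssim L\sigma^{-3}\big(\eps e^{\kappa\tau_n/\sigma}+L\delta\delta_n\big)=o(\delta_n).
\]

\emph{Case 2: $\alpha<1$.} Put $\delta=L^{5/4}\eps\le L^{-9/4}$. Since $\phi_n'=B\phi_n+\alpha S\phi_n'$, we have $\|\phi_n'\|\le\|B\phi_n\|/(1-\alpha)$. If $X_m\le\delta$ for $m<n$, then \eqref{II} gives $X_n\lesssim L\eps+L^2\delta^2=o(\delta)$.

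\emph{Case 3: $\alpha=1$ and $\sigma\le c^{1/15}$.} Here $\eps\le L^{-37/2}$. Put $\delta=L^{9/4}(\eps+\sigma)^{1/2}$, so that $\eps\le\delta^2$ and $\delta\lesssim L^{-7}$. Suppose that $X_m\le\delta$ for $m<n_0$. By \eqref{II},
\[
\|\phi_n\|+\|B\phi_n\|\lesssim L^2\delta^2\qquad(n\le n_0).
\]
Let $v_n(\theta)=\Re\psi_n(\sigma+i\theta)$, so that $v_n'=-\Im\psi_n'$. Apply \eqref{drift} and Lemma \ref{quadratic} at time $n-1$. By Proposition \ref{approx}, replacing $\phi_{n-1}$ by $\psi_n$ in the resulting expression costs $O(\eps)$. So Lemma \ref{HJ} applies with $\omega\asymp\eps+\sigma+L^2\delta^3$. As $c/\sigma\le\sigma$, it gives $|v_{n_0}'|\lesssim L\omega^{1/2}$.

We recover $\psi_{n_0}'$ from its imaginary part. For $\Re w\ge\sigma$,
\[
\psi_{n_0}'(w+c)=-iH[v_{n_0}'](w-\sigma+c).
\]
Thus \eqref{Hbound} and \eqref{close} give $\|\psi_{n_0}'\|\lesssim L^2\omega^{1/2}$, and
\[
X_{n_0}\lesssim L^2\delta^2+L^2(\eps+\sigma)^{1/2}+L^3\delta^{3/2}=o(\delta).\qedhere
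\]
\end{proof}

\section{Scaling limits for conformal maps}\label{maps}

\begin{theorem}\label{mapthm}
If \eqref{H} holds, then so does \textup{(D)}.
\end{theorem}

\begin{proof}
We have $\Phi_N(e^w)=e^{\tau_N+w+\phi_N(w)}$. So on the event of Theorem \ref{capthm}, $\Phi_N/\Psi_T\to1$ uniformly on $|z|\ge e$. Univalent maps of $\Delta$ that fix infinity, omit $0$ and have bounded capacity are locally uniformly bounded. Vitali's theorem therefore extends the convergence to compact subsets of $\Delta$.
\end{proof}

We now show that the limit is different at the particle scale. We allow $\sigma=0$, with derivatives understood as radial limits. Put
\[
u_n(\theta)=\log|\Phi_n'(e^{\sigma+i\theta})|-C_n .
\]

\begin{lemma}\label{tail}
For $0\le\sigma\le1$ and $n\le N$ we have $\fint u_n=0$. For an absolute constant $M$, $\fint(-u_n-ML)_+\to0$, uniformly in $n$, $\sigma$ and the angles.
\end{lemma}

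\begin{proof}
Let $r=c^3$. For $\sigma\ge r$ the claim follows from \eqref{koebe}. For $f=\sum a_je^{-jw}$, define
\[
I(f)=\iint(\Re w\wedge r)|f'|^2\,dA=\frac\pi2\sum_j|a_j|^2(1-e^{-2jr}),
\]
where the integral is over one period. If $\Xi$ is a univalent self-map of the cylinder $\{\Re w>0\}/2\pi i\mathbb Z$ with $\Re\Xi(w)\ge\Re w$, then $I(f\circ\Xi)\le I(f)$ by a change of variables.

By \eqref{slit}, $f_t'(z)=e^t(1-z^{-2})/(1-f_t(z)^{-2})$. So $\log\Phi_n'(e^w)-C_n$ is a sum of $2n$ functions $\pm\log(1-e^{-2\Xi(w)})$, with $\Xi$ as above. Each has $I\lesssim r\log(1/r)$. Thus the sum lies in the Hardy space $H^2$, which gives $\fint u_n=0$ also for $\sigma=0$. For $\sigma\le r$, its values on $\Re w=\sigma$ and $\Re w=r$ differ in $L^2$ by $O(N(r\log(1/r))^{1/2})=o(1)$. Now apply \eqref{koebe} on $\Re w=r$.
\end{proof}

\begin{theorem}\label{small}
Let $\alpha>0$ and $0\le\sigma\le K_0c^{1/2}$. There is $\eta=\eta(\alpha,T,K_0)>0$ such that $\PP(C_N\ge\tau+\eta)\to1$.
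\end{theorem}

\begin{proof}
Constants in this proof may depend on $K_0$. Let $y=K_1c^{1/2}$, where $K_1\ge K_0$ is a large constant. Put $R_n=e^{-\alpha u_n}$ and $\hat R_n=R_n\wedge c^{-1/4}$. Then $c_{n+1}=ce^{-\alpha C_n}R_n(\theta_{n+1})$. Call step $n+1$ \emph{regular} if $R_n(\theta_{n+1})\in[1/2,2]$.

With area integrals taken over one period, define
\[
Z_n(\theta)=c\iint_{\Re w\ge2y}|h_n'(w)|\,q(w-i\theta)\,dA,\qquad q(w)=\frac{e^{-\Re w}}{(\Re w\wedge1)\,d(w)^2}.
\]
For $s\ge2y$ we have $h_n'(s+i\theta)=(Hu_n)'(s-\sigma+i\theta)$, so $\fint|h_n'(s+i\theta)|\,d\theta\lesssim(s\wedge1)^{-1}\fint|u_n|$. Together with \eqref{koebe}, this gives
\begin{equation}\label{Z}
Z_n\lesssim1,\qquad\fint Z_n\lesssim\fint|u_n|.
\end{equation}

Write $\operatorname{av}$ for the average over $0\le n<N$. Let $\Omega'$ be the event that $|\operatorname{av}(Y_n(\theta_{n+1})-\fint Y_n)|\le c^{1/8}$ for each of the four choices
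\[
Y_n=\hat R_n,\qquad \mathbf 1_{R_n\in[1/2,2]},\qquad R_n\mathbf 1_{R_n\in[1/2,2]},\qquad Z_n.
\]
These are averages of martingale differences of size $O(c^{-1/4})$, so $\PP(\Omega')\to1$ by Chebyshev's inequality. It therefore suffices to rule out a sequence $c\to0$ and outcomes in $\Omega'$ with $C_N\le\tau+o(1)$. Suppose that we have such a sequence.

\emph{Step 1: Jensen's inequality is almost an equality.} Since $e^{\alpha C_{n+1}}\ge e^{\alpha C_n}+\alpha cR_n(\theta_{n+1})$, we have
\begin{equation}\label{avR}
\operatorname{av}R_n(\theta_{n+1})\le1+o(1),\qquad\text{and hence}\qquad\operatorname{av}\fint\hat R_n\le1+o(1).
\end{equation}
By Lemma \ref{tail}, $\fint\log R_n=0$ and
\[
0\le\fint(\log R_n-\log\hat R_n)\le\alpha MLc^{1/4}\fint\hat R_n+o(1).
\]
It follows that $\operatorname{av}\fint(\hat R_n-1-\log\hat R_n)\to0$. The function $x-1-\log x$ dominates a multiple of $\min(|a|,a^2)$, both for $a=x-1$ and for $a=\log x$. So
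\[
\operatorname{av}\fint|\hat R_n-1|\to0,\qquad\operatorname{av}\fint|u_n|\to0.
\]
By the definition of $\Omega'$, there are $N-o(N)$ regular steps, and the sum of $R_n(\theta_{n+1})$ over them is $N-o(N)$. By \eqref{avR}, the other steps have total capacity $o(1)$. By \eqref{Z}, $\operatorname{av}Z_n(\theta_{n+1})\to0$.

\emph{Step 2: each regular particle adds energy.} Let $\chi$ be $0$ on $[0,2y]$, linear on $[2y,3y]$ and $1$ on $[3y,\infty)$. Put
\[
\mathcal E(f)=\iint\chi(\Re w)|f'|^2\,dA.
\]
By \eqref{koebe}, $\mathcal E(h_N)\lesssim1/y\lesssim N^{1/2}$.

Consider a step with $t=c_{n+1}\le2c$ and $\theta=\theta_{n+1}$, and write $\ell=\ell_t(\cdot-i\theta)$. For large $K_1$, \eqref{taylor} applies on $\Re w\ge y$. We expand $\mathcal E(h_{n+1})$ using \eqref{step}.

A change of variables shows that $\mathcal E(h_n\circ F)$ is $\mathcal E(h_n)$ with the weight $\chi(\Re w)$ replaced by $\chi(\Re F^{-1}(w))$. The two weights differ only where $2y\le\Re w\le4y$. There they differ by $O(t\,d(w-i\theta)^{-2})$, while $|h_n'|\lesssim1/y$. So this change costs $O(tZ_n(\theta)/c)$. The cross term between $h_n\circ F$ and $\ell$ obeys the same bound, because $|\ell'(w)|\lesssim tq(F(w)-i\theta)$ and $|F'|\asymp1$ on $\Re w\ge2y$. Therefore
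\begin{equation}\label{energy}
\mathcal E(h_{n+1})-\mathcal E(h_n)\ge\mathcal E(\ell)-O(tZ_n(\theta)/c).
\end{equation}

For a regular step, $c\lesssim t\le2c$. By \eqref{taylor}, $|\ell'|\gtrsim t/y^3$ on the box $3y\le\Re w\le4y$, $|\Im w-\theta|\le y$. So $\mathcal E(\ell)\ge b$ for a constant $b>0$.

For any other step, use $f_{s+t}=f_s\circ f_t$ to split the particle into pieces of capacity at most $c$. The bound \eqref{energy} and the bound $Z_n\lesssim1$ use only \eqref{koebe}, so they apply to each piece. Hence the energy falls by at most $O(c_{n+1}/c)$.

Summing over all steps and using Step 1, we get $\mathcal E(h_N)\ge bN-o(N)$. This contradicts $\mathcal E(h_N)\lesssim N^{1/2}$.
\end{proof}

\section{Instability for $\alpha>1$}\label{instab}

\begin{theorem}\label{unstable}
If $\alpha>1$ and $\liminf\sigma L<2\kappa\tau$, then \textup{(C)} fails.
\end{theorem}

Pass to a sequence along which $\sigma L$ converges to a limit less than $2\kappa\tau$. Then $\sigma\to0$. By Theorem \ref{small} we may also assume that
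\[
K:=\sigma/c^{1/2}\to\infty .
\]
No rate is assumed here. We first show that (C) controls $U_n$ at all angles, not only at those where particles land.

\begin{lemma}\label{allangles}
If \textup{(C)} holds, then $\max_{n\le\beta N}\sup_\theta|U_n(\theta)|\to0$ in probability for each $\beta<1$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$, and call step $m+1$ \emph{deviant} if $|U_m(\theta_{m+1})|>\delta$. By (C) and \eqref{cn}, with probability tending to $1$ none of the first $N$ steps is deviant.

Let $n$ be the first time at which $\sup|U_n|>4\delta$. Condition on the process up to this time, on the event $n\le\beta N$. Choose $w_n$ with $\Re w_n=\sigma$ and $|\Re h_n(w_n)|>4\delta$. Define $w_{m+1}=F^{-1}(w_m)$, where $F$ is the map of step $m+1$, for as long as no step is deviant and $\Re w_m\ge\sigma/2$.

In such a step $c_{m+1}\lesssim c$. Let $d=d(w_m-i\theta_{m+1})$. By \eqref{step} and \eqref{taylor}, $\Re w_m$ changes by $O(c\sigma/d^2)$ and $h_m(w_m)$ changes by $O(c/d^2)$. These bounds have conditional means $O(c)$ and $O(c/\sigma)$. So for any $b>0$ there is $\eta>0$ with the following property. With probability at least $1/2$, the total absolute changes during the next $m_0=\lfloor\eta\sigma/c\rfloor$ steps, or until we stop, are at most $b\sigma$ and $\delta$ respectively.

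If $b$ is small in terms of $\delta$, then \eqref{koebe} shows that $|U_m|>\delta$ on an arc of length $b\sigma$ at each of these times. The probability of missing such an arc $m_0$ times in a row is at most $(1-b\sigma/2\pi)^{m_0}$. This tends to $0$, since $\sigma m_0\sim\eta K^2$. As $m_0=o(N)$, one of the first $N$ steps is deviant with conditional probability at least $1/2-o(1)$. Hence $\PP(n\le\beta N)\to0$.
\end{proof}

From now on $\|\cdot\|_q$ is the normalized $L^q$ norm on the line $\Re w=\sigma$. Let $\Pi$ be the projection onto the modes $j\le K^{1/2}/\sigma$. Define the linear process
\[
g_0=0,\qquad g_{n+1}=(1+\gamma_nA)g_n+\Pi\zeta_{n+1},\qquad\zeta_{n+1}(w)=\gamma_n\big((k+k')(w-i\theta_{n+1})-1\big).
\]
Put
\[
s_n=\tau_n/\sigma,\qquad V(s)=K^{-2}(1+s)^{-1/2}e^{2\kappa s},\qquad Y_n=\|g_n\|_4^2+\|\sigma g_n'\|_4^2 .
\]
For a small fixed $\eta>0$, let $n_*$ be the first $n$ with $V(s_n)\ge\eta^2$, and write $s_*=s_{n_*}$. Then $s_*\sim\kappa^{-1}\log K$. Since $\log K\le L/2$, our assumption on $\sigma L$ gives $n_*\le\beta N$ for some $\beta<1$.

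\begin{lemma}\label{moments}
For $n\le n_*$ we have $\EE Y_n^2\lesssim V(s_n)^2$. Also $\EE\|g_{n_*}\|_2^2\gtrsim\eta^2$.
\end{lemma}

\begin{proof}
We have $\zeta_{m+1}=2\gamma_m\sum_{j\ge1}(1-j)e^{-j(w-i\theta_{m+1})}$. So $g_n(w)$ is a sum of $n$ independent centred terms. For $j\le K^{1/2}/\sigma$ we have $c\lambda_j^2\lesssim1/K$, and therefore
\[
\prod_{m<l<n}(1+\gamma_l\lambda_j)\asymp e^{(s_n-s_m)\Lambda(\sigma j)}.
\]
Consequently, on $\Re w=\sigma$,
\[
\EE|g_n(w)|^2\asymp K^{-2}\int_0^{s_n}\sigma\sum_{1\le j\le K^{1/2}/\sigma}\sigma^2(j-1)^2e^{-2\sigma j}e^{2s\Lambda(\sigma j)}\,ds.
\]
The function $\Lambda$ has a unique maximum, which lies in $(0,1)$ and is nondegenerate. The mesh $\sigma$ is much smaller than $(1+s)^{-1/2}$, because $s\lesssim1/\sigma$. By Laplace's method, the integrand is comparable to $(1+s)^{-1/2}e^{2\kappa s}$. So $\EE|g_n(w)|^2\lesssim V(s_n)$, with the reverse bound when $s_n\ge1$. The upper bound also holds for $\sigma g_n'$, which only has an extra factor $(\sigma j)^2$ in the sum.

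Each independent term in $g_n(w)$ or $\sigma g_n'(w)$ is $O(K^{-2}e^{\kappa s_n})$, and this is $O(V(s_n)^{1/2})$. Expanding the fourth moments gives the bound on $\EE Y_n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
Suppose that (C) holds. By Lemma \ref{allangles} there is a deterministic $\delta\to0$ such that the first time $\mu$ with $\sup|U_\mu|>\delta$ satisfies $\PP(\mu\le n_*)\to0$.

Let $n<\mu$. Then $\sigma|h_n'|\lesssim\delta$ on $\Re w=2\sigma$, while $\sigma|h_n'|\lesssim1$ on $\Re w=\sigma/2$ by \eqref{koebe}. By the three lines theorem, both $|U_n|$ and $\sigma|h_n'|$ are at most some $\delta'\asymp\delta^{1/3}$ on $\Re w=\sigma$. We use the norms
\[
|f|_*^2=\sum_j(1+\sigma j)|f_j|^2,\qquad|f|_{**}^2=\sum_j(1+\sigma j)^2|f_j|^2,
\]
and we estimate $r_n=\Pi h_n-g_n$. The bound on $\Re w=\sigma/2$ gives $|(1-\Pi)h_n|_{**}\lesssim e^{-K^{1/2}/2}$.

\emph{Step 1: the equation for $r_n$.} On $\Re w=\sigma$, with $\theta=\theta_{n+1}$ and with $k$, $k'$, $d$ evaluated at $w-i\theta$, \eqref{step} and \eqref{taylor} give
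\[
h_{n+1}-h_n=\gamma_n\big[\rho_n(\theta)(kh_n'+k+k')-1\big]+O(c^2\sigma^{-2}d^{-2}).
\]
The conditional mean is $\gamma_n(Ah_n+Q_n)$, where
\[
Q_n=(H\rho_n-1)h_n'+(1+\partial)H[\rho_n-1+\alpha U_n]+O(c\sigma^{-3}).
\]
Hence
\[
r_{n+1}=(1+\gamma_nA)r_n+\gamma_n\Pi Q_n+\Pi\xi_{n+1},
\]
where now $\xi_{n+1}$ is the centred version of $\gamma_n[(\rho_n(\theta)-1)(k+k')+\rho_n(\theta)kh_n']+O(c^2\sigma^{-2}d^{-2})$. Integrating the kernels,
\begin{equation}\label{xi}
\EE_n\|\xi_{n+1}\|_2^2\lesssim\frac c\sigma\big(K^{-2}|h_n|_{**}^2+K^{-6}\big)\lesssim\frac c\sigma\big(K^{-2}(|r_n|_{**}^2+Y_n)+K^{-6}\big).
\end{equation}

The operators $H$ and $\sigma\partial H$ are bounded from $L^2(d\theta)$ to $L^2$ of the line. Also $H\rho_n-1=-\alpha Sh_n+H[O(U_n^2)]$. Thus
\[
\sigma\|Q_n\|_2\lesssim\|\sigma h_n'\,Sh_n\|_2+\|U_n^2\|_2+K^{-2}.
\]
Pointwise, $|\sigma h_n'\,Sh_n|\le|Sg_n|^2+|\sigma h_n'|^2+\delta'|S(h_n-g_n)|$. If $|a|\le\delta'$, then $|a|^2\le4|a_0|^2+2\delta'|a-a_0|$ for every $a_0$. Applying this to the pairs $(\sigma h_n',\sigma g_n')$ and $(U_n,\Re g_n)$, we obtain
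\begin{equation}\label{Q}
\sigma\|Q_n\|_2\lesssim Y_n+\delta'|r_n|_{**}+K^{-2}.
\end{equation}

\emph{Step 2: an energy inequality.} Since $\Lambda(x)\le\min\{\kappa,\alpha-x\}$, there is $b>0$ with $2\sigma\lambda_j\le\frac52\kappa-b(1+\sigma j)$ for all $j$. On the range of $\Pi$ we have $1+\sigma j\le2K^{1/2}$, and $cK^{1/2}/\sigma\to0$. Expanding the square gives, for $n<\mu$,
\begin{align*}
\EE_n|r_{n+1}|_*^2\le{}&\Big(1+\frac{5\kappa\gamma_n}{2\sigma}\Big)|r_n|_*^2+2K^{1/2}\EE_n\|\xi_{n+1}\|_2^2\\
&+\frac{\gamma_n}\sigma\Big[-(b-o(1))|r_n|_{**}^2+2\sigma|r_n|_{**}\|Q_n\|_2+o(1)\sigma^2\|Q_n\|_2^2\Big].
\end{align*}
Insert \eqref{xi} and \eqref{Q}. By Young's inequality, all terms involving $|r_n|_{**}$ are absorbed by the negative one. Using also $K^{-3/2}Y_n\le Y_n^2+K^{-3}$, we get
\[
\EE_n|r_{n+1}|_*^2\le\Big(1+\frac{5\kappa\gamma_n}{2\sigma}\Big)|r_n|_*^2+O\Big(\frac c\sigma(Y_n^2+K^{-3})\Big).
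\]
Iterating from $r_0=0$ and applying Lemma \ref{moments},
\[
\EE\big[|r_{n_*}|_*^2;\ \mu\ge n_*\big]\lesssim\int_0^{s_*}e^{5\kappa(s_*-s)/2}\big(V(s)^2+K^{-3}\big)\,ds\lesssim\eta^4+K^{-1/2+o(1)}.
\]
Here we used that $V(s)^2\lesssim\eta^4(1+s_*-s)e^{-4\kappa(s_*-s)}$ and $e^{\kappa s_*}=K^{1+o(1)}$.

\emph{Step 3: conclusion.} By Lemma \ref{moments} and the Paley--Zygmund inequality, there are $b_0,p_0>0$, independent of $\eta$, such that $\PP(\|g_{n_*}\|_2\ge b_0\eta)\ge p_0$. By Step 2,
\[
\PP\big(\|r_{n_*}\|_2>b_0\eta/2,\ \mu\ge n_*\big)\lesssim\eta^2+o(1).
\]
Fix $\eta$ small enough. Then, with probability at least $p_0/2-o(1)$, we have both $\mu>n_*$ and $\|h_{n_*}\|_2\ge b_0\eta/2$. But the constant term of $h_{n_*}$ is real, so $\mu>n_*$ implies $\|h_{n_*}\|_2\le\sqrt2\,\|U_{n_*}\|_2\le\sqrt2\,\delta\to0$. This is a contradiction.
\end{proof}

\begin{thebibliography}{NST24}

\bibitem[CM01]{CM01} L. Carleson and N. Makarov, Aggregation in the plane and Loewner's equation, \emph{Comm. Math. Phys.} 216 (2001), 583--607.

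\bibitem[F75]{F75} D. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem[GS95]{GS95} Y. Guo and W. Strauss, Instability of periodic BGK equilibria, \emph{Comm. Pure Appl. Math.} 48 (1995), 861--894.

\bibitem[HL98]{HL98} M. B. Hastings and L. S. Levitov, Laplacian growth as one-dimensional turbulence, \emph{Physica D} 116 (1998), 244--252.

\bibitem[IL90]{IL90} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem[JST15]{JST15} F. Johansson Viklund, A. Sola and A. Turner, Small-particle limits in a regularized Laplacian random growth model, \emph{Comm. Math. Phys.} 334 (2015), 331--366; arXiv:1309.2194.

\bibitem[KKS05]{KKS05} K. Khanin, D. Khmelev and A. Sobolevskii, On the velocities of Lagrangian minimizers, \emph{Mosc. Math. J.} 5 (2005), 157--169.

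\bibitem[NST23]{NST23} J. Norris, V. Silvestri and A. Turner, Scaling limits for planar aggregation with subcritical fluctuations, \emph{Probab. Theory Related Fields} 185 (2023), 185--250.

\bibitem[NST24]{NST24} J. Norris, V. Silvestri and A. Turner, Stability of regularized Hastings--Levitov aggregation in the subcritical regime, \emph{Comm. Math. Phys.} 405 (2024), article 74; arXiv:2105.09185.

\bibitem[NT12]{NT12} J. Norris and A. Turner, Hastings--Levitov aggregation in the small-particle limit, \emph{Comm. Math. Phys.} 316 (2012), 809--841.

\bibitem[P75]{P75} Ch. Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\end{thebibliography}
\end{document}
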